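\documentclass[english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\BI}{\mathbf{1}}
\newcommand{\tBX}{\tilde{\mathbf{X}}}
\newcommand{\tBY}{\tilde{\mathbf{Y}}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MX}{\mathcal{X}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\op}{\mathcal{P}}
\newcommand{\vep}{\varepsilon}
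\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Rough differential equations with jumps]{A short proof of well-posedness for
differential equations driven by rough paths with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60L20; Secondary 60H10}
\keywords{Rough paths with jumps, branched rough paths, Euler scheme, limit theorems}

\begin{abstract}
Friz and Zhang proved existence, uniqueness and local Lipschitz stability for forward
differential equations driven by discontinuous branched rough paths of any roughness.
We derive their theorem from one global estimate for the Euler scheme. The proof needs no
contraction argument, no patching of local solutions and no special treatment of jumps.
Their limit theorem for random equations follows.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction and notation}

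Consider the differential equation
\begin{equation}\label{rde}
 Y_t=y_0+\int_0^t F(\BY_r)^\ell\,d\BX_r,\qquad 0\le t\le T,
\end{equation}
where $\BX$ is a branched rough path of finite $p$-variation, $1\le p<\infty$, and $\ell$
indicates that the integrand is evaluated at left end points. The driver may jump, from
either side and by any amount. Examples include It\^o equations driven by c\`adl\`ag
semimartingales and the recursions $y_{k+1}=y_k+F(y_k)(x_{k+1}-x_k)$.

The central result of Friz and Zhang \cite[Theorem 4.20]{FZ18} says that, for
$F\in C_b^{[p]+1}$, equation \eqref{rde} has a unique solution, which is locally Lipschitz
in $(y_0,\BX)$ for the $p$-variation metrics. Their limit theorem for random equations
\cite[Theorem 6.1]{FZ18} rests on it. The original proof develops sewing lemmas for
discontinuous controls, and shows that controlled paths are stable under integration and
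composition. It then runs a Picard iteration where the driver is small, and joins the local
solutions across the large jumps. We prove both results under the same hypotheses
(Theorems \ref{main} and \ref{random}), without using any statement from \cite{FZ18}.

\medskip

Let $\phi_{s,t}$ be the Euler map of order $[p]$, and let $\Phi_{s,t}$ be the composition of
these maps along a partition. The theorem comes from the estimate
\[
 \|\Phi_{s,t}-\phi_{s,t}\|\le C\varpi(s,t),
\]
which holds for all partitions and on intervals of any size (Proposition \ref{key}). Three
observations keep the argument short.

First, the jumps are absorbed in the choice of $\varpi$. It is the usual power of a control,
with one factor replaced by a quantity that vanishes on a pure jump. The sums
$\sum\varpi$ then tend to zero under refinement, simply because a bounded subset of $\R$
has finite $\vep$-nets.

Second, Lipschitz constants multiply under composition, so the error
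$\|\Phi_{s,t}-\phi_{s,t}\|$ obeys a quadratic recursion. But
$\log(1+\|\Phi_{s,t}-\phi_{s,t}\|)$ obeys a linear one, which can be iterated at every
scale. Hence nothing has to be small. A large jump is the middle step of a bisection, and on
a single step the error is zero.

Third, $\|\cdot\|$ is a Lipschitz norm in the initial value \emph{and the driver} together.
The estimate that gives existence is therefore already the stability estimate.

\bigskip
\noindent{\bf Comments on literature.}
Branched rough paths and their controlled paths are due to Gubinelli \cite{Gub10}; see also
\cite{HK15}. The construction of solutions from Euler schemes, and the bisection at two
consecutive grid points, are due to Davie \cite{Dav07}. From Friz and Victoir
\cite{FV08,FV10} we take the iteration over dyadic scales, and the device of putting the
normalised difference of two drivers into the control. The closest predecessors of
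Proposition \ref{key} are the Lipschitz estimates for approximate flows of Bailleul
\cite{Bai15} and of Brault and Lejay \cite{BL21}, which Lejay \cite{Lej20} applies to
branched drivers. Our Lemma \ref{sew} is a version of the Davie lemma in \cite{BL21}, and
Lemma \ref{comp}(ii) is a version of their four-point estimate. Those works treat
continuous drivers, and the estimates in \cite{BL21} are obtained on a small time horizon.
What we add to this line of work is the combination of the three observations above.

Lemma \ref{butcher} is a truncated form of Butcher's composition law \cite{But72}. Its
proof follows the idea of coherence in \cite{BCCH21}; see \cite{BHLZ26} for the role of the
cocycle identity \eqref{cocycle}. The H\"older reparametrisation of discontinuous paths of
finite $p$-variation appears in \cite{CG98}. Other stability and a priori estimates can be
found in \cite{BFT23} (discrete drivers, $p<3$), \cite{ZY24} (sub-Riemannian methods) and
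\cite{ABZ26} (H\"older drivers, unbounded coefficients).

\subsection{Notations}
Throughout, $p\in[1,\infty)$ is fixed, and we define $N$ and $\kappa$ by
\[
 N=[p],\qquad 1+2\kappa=\frac{N+1}{p},\qquad\text{so that}\quad 0<\kappa\le\frac1p .
\]
The vector fields $F=(F_1,\dots,F_d)$ on $\R^e$ belong to $C_b^{N+1}$: they are bounded,
with bounded continuous derivatives up to order $N+1$.

A partition $\op$ is a finite subset of an interval containing its end points, and
$[u,v]\in\op$ means that $u<v$ are consecutive in $\op$. A limit over partitions is an
\emph{RRS limit} if it is taken along the directed set of partitions ordered by inclusion.
It is an \emph{MRS limit} if it is taken as $\max_{[u,v]\in\op}(v-u)\to0$.

For a two-parameter function $A$ and $q\ge1$ put
\[
 \|A\|_{q,[s,t]}^q=\sup_{\op}\sum_{[u,v]\in\op}|A_{u,v}|^q,\qquad
 \|A\|_\infty=\sup_{u\le v}|A_{u,v}|,
\]
where $\op$ runs over the partitions of $[s,t]$. We omit the interval when it is $[0,T]$.
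For a path, these seminorms are applied to its increments. Theorem numbers in \cite{FZ18}
refer to the arXiv version of September 2017.

\section{Sewing with a discontinuous clock}

\subsection{Clocks}
A \emph{clock} is a strictly increasing function $\xi:[0,T]\to\R$, not necessarily
continuous. Its \emph{length} is $H=\xi_T-\xi_0$. For $s\le t$ set
\[
 \omega(s,t)=\xi_t-\xi_s,\qquad
 \mu(s,t)=\sup_{u\in[s,t]}\omega(s,u)\wedge\omega(u,t),\qquad
 \varpi(s,t)=\mu(s,t)^\kappa\,\omega(s,t)^{1+\kappa}.
\]
All three increase with the interval, and $\varpi\le\omega^{(N+1)/p}$. For $s\le u\le t$ and
$1\le k\le N$,
\begin{equation}\label{product}
 \omega(s,u)^{(N+1-k)/p}\,\omega(u,t)^{k/p}\le\varpi(s,t),
\end{equation}
because both exponents are at least $\kappa$ and their sum is $1+2\kappa$.

Given finitely many two-parameter functions $A^j$ with $\|A^j\|_{q_j}<\infty$, the clock
\begin{equation}\label{clock}
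 \xi_t=\frac tT+\sum_j\|A^j\|_{q_j,[0,t]}^{q_j}
 \qquad\text{satisfies}\qquad |A^j_{s,t}|\le\omega(s,t)^{1/q_j}.
\end{equation}
Conversely, a bound $|A_{s,t}|\le K\omega(s,t)^{1/q}$ implies $\|A\|_q\le KH^{1/q}$.

\begin{lem}[\textbf{vanishing sums}]\label{net}
The sums $\sum_{[u,v]\in\op}\varpi(u,v)$ tend to $0$ in the RRS sense. If $\xi$ is
right-continuous, they also do so in the MRS sense.
\end{lem}

\begin{proof}
The sum is at most $H^{1+\kappa}m(\op)^\kappa$, where by monotonicity of $\xi$
\[
 m(\op):=\max_{[u,v]\in\op}\mu(u,v)=\sup_{t\in[0,T]}\,\min_{v\in\op}|\xi_t-\xi_v| .
\]
Choose a finite set $Q$ such that $\xi(Q)$ is an $\vep$-net of the bounded set
$\xi([0,T])$. Then $m(\op)\le\vep$ whenever $\op\supset Q$. If $\xi$ is right-continuous and
the mesh of $\op$ is small enough, each $q\in Q$ has a point $v\ge q$ of $\op$ with
$\xi_v-\xi_q\le\vep$. Then $m(\op)\le2\vep$.
\end{proof}

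\subsection{A discrete sewing lemma}

\begin{lem}[\textbf{sewing at all scales}]\label{sew}
Let $\op$ be a partition and $A,B\ge0$. Let $\ell(s,t)\ge0$ be defined for $s\le t$ in
$\op$, and vanish when $s,t$ are equal or consecutive. Suppose that, for $s\le u\le t$ in
$\op$,
\begin{equation}\label{rec}
 \ell(s,t)\le\bigl(1+A\,\omega(s,t)^\kappa\bigr)\bigl(\ell(s,u)+\ell(u,t)\bigr)
 +B\,\varpi(s,t).
\end{equation}
Then $\ell(s,t)\le CB\,\varpi(s,t)$, where $C$ depends only on $\kappa$, $A$ and $H$.
\end{lem}

\begin{proof}
Fix $s_0<t_0$ in $\op$ and discard the points outside $[s_0,t_0]$. The last term of
\eqref{rec} is then at most $b\,\omega(s,t)^{1+\kappa}$, with $b=B\mu(s_0,t_0)^\kappa$. For
$h>0$ let
\[
 K(h)=\max\{\ell(s,t):\omega(s,t)\le h\}.
\]
If $h/2<\omega(s,t)\le h$, there are consecutive points $u<v$ in $[s,t]$ with
$\omega(s,u)\le h/2<\omega(s,v)$. Hence $\omega(v,t)<h/2$, and $\ell(u,v)=0$. Applying
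\eqref{rec} to $(s,u,t)$ and then to $(u,v,t)$ gives
\[
 K(h)\le 2(1+Ah^\kappa)^2\bigl(K(h/2)+bh^{1+\kappa}\bigr).
\]
So $k(h)=K(h)/h$ satisfies $k(h)\le\exp(2Ah^\kappa)\,(k(h/2)+2bh^\kappa)$. Since $\op$ is
finite, $k$ vanishes near $0$. Iterating, and writing $c=\sum_{j\ge0}2^{-j\kappa}$, we get
\[
 k(h)\le 2cb\,h^\kappa\exp(2cAh^\kappa).
\]
Now take $h=\omega(s_0,t_0)$.
\end{proof}

\section{Branched rough paths}

\subsection{Trees, rough paths and solutions}
Let $\MH$ be the commutative polynomial algebra generated by the rooted trees with vertex
labels in $\{1,\dots,d\}$. Its monomials are the forests $f$, including the empty forest
$\BI$. The degree $|f|$ is the number of vertices, and $\MH_n$ is the span of the forests
of degree at most $n$. The coefficient of $f$ in $h\in\MH$ is written $h^f$. The linear map
$[\,\cdot\,]_i$ attaches the trees of a forest to a new root labelled $i$. The coproduct is
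the algebra morphism $\Delta:\MH\to\MH\otimes\MH$ determined by
\[
 \Delta[h]_i=[h]_i\otimes\BI+(\mathrm{id}\otimes[\,\cdot\,]_i)\Delta h .
\]
It preserves the total degree. A \emph{character} is a unital algebra morphism
$a:\MH\to\R$, and we write $a^f=\langle a,f\rangle$. Characters are multiplied by
$a\star b=(a\otimes b)\Delta$.

The map $\Gamma_a=(a\otimes\mathrm{id})\Delta$ is an algebra morphism of $\MH$. Directly
from the definitions,
\begin{equation}\label{cocycle}
 \Gamma_a[h]_i=\langle a,[h]_i\rangle\BI+[\Gamma_ah]_i,\qquad
 (\Gamma_ah)^{\BI}=\langle a,h\rangle,\qquad
 \langle a\star b,h\rangle=\langle b,\Gamma_ah\rangle .
\end{equation}
For forests $f$ and $g$, the coefficient $(\Gamma_ag)^f$ is a fixed linear combination of
the $a^{f'}$ with $|f'|=|g|-|f|$. All these operations act componentwise on $\MH^e$.

A \emph{branched $p$-rough path} is a path $\BX$ in the group of characters restricted to
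$\MH_N$, started at the unit, whose increments $\BX_{s,t}=\BX_s^{-1}\star\BX_t$ satisfy
\[
 \|\BX\|_p:=\sum_{1\le|f|\le N}\|\BX^f\|_{p/|f|}<\infty .
\]
Thus $\BX_{s,t}=\BX_{s,u}\star\BX_{u,t}$ on $\MH_N$ (Chen's relation). No continuity is
assumed. We put $\Gamma_{s,t}=\Gamma_{\BX_{s,t}}$ on $\MH_N$, and
\[
 \|\BX;\tBX\|_p=\sum_{1\le|f|\le N}\|\BX^f-\tBX^f\|_{p/|f|}.
\]

A path $\BZ$ in $\MH_{N-1}^e$ is \emph{controlled} by $\BX$ if its remainder
$R_{s,t}=\BZ_t-\Gamma_{s,t}\BZ_s$ satisfies $\|R^f\|_{p/(N-|f|)}<\infty$ for all $|f|<N$.
For an element $\BZ\in\MH^e$ with $z=\BZ^{\BI}$, define
\[
 F_i(\BZ)=\sum_{k<N}\frac1{k!}\,D^kF_i(z)(\BZ-z\BI,\dots,\BZ-z\BI)\in\MH_{N-1}^e,
\]
where products are taken in $\MH$ and forests of degree at least $N$ are dropped.

\begin{defi}[\textbf{solution}]\label{sol}
A solution of \eqref{rde} is a controlled path $\BY$ such that, with $Y=\BY^{\BI}$ and for
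every $t$,
\begin{align}
 \BY_t&=Y_t\BI+\sum_i[F_i(\BY_t)]_i\quad\text{in degrees less than }N,\label{S1}\\
 Y_t&=y_0+\text{RRS-}\!\lim_{\op}\sum_{[u,v]\in\op}\sum_i
 \bigl\langle\BX_{u,v},[F_i(\BY_u)]_i\bigr\rangle,\label{S2}
\end{align}
where $\op$ runs over the partitions of $[0,t]$.
\end{defi}

This is the fixed point equation of \cite[Section 4]{FZ18}, written out: \eqref{S2} is its
$\BI$-component, and \eqref{S1} collects the other components.

\subsection{The Euler map}
For $y\in\R^e$, the equation
\begin{equation}\label{B}
 \BB(y)=y\BI+\sum_i[F_i(\BB(y))]_i
\end{equation}
has a unique solution $\BB(y)\in\MH_N^e$, because each degree on the right involves only
lower degrees of $\BB(y)$. Put $F^f(y)=\BB(y)^f$, so that $F^{\BI}(y)=y$. By induction, for
$1\le|f|\le N$, $F^f$ is a universal polynomial in the derivatives of $F$ of orders
$0,\dots,|f|-1$. Hence
\begin{equation}\label{reg}
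 F^f\in C_b^{N+2-|f|}\subset C_b^2\qquad(1\le|f|\le N).
\end{equation}
The \emph{Euler map} of a character $a$ is
\[
 \phi_a(y)=\langle a,\BB(y)\rangle=y+\sum_{1\le|f|\le N}F^f(y)\,a^f .
\]
For $a=\BX_{s,t}$ we denote it by $\phi_{s,t}$, and set $\psi_{s,t}(y)=\phi_{s,t}(y)-y$.
Write $\BB=\BB_{<}+\BB_N$, where $\BB_N$ is the part of degree $N$. Then \eqref{S1} says that
$\BY_t=\BB_<(Y_t)$, and in that case \eqref{S2} reads
\begin{equation}\label{S3}
 Y_t=y_0+\text{RRS-}\!\lim_\op\sum_{[u,v]\in\op}\psi_{u,v}(Y_u).
\end{equation}

We need one algebraic fact. For $r\in\R$ let $a_r$ be the character $a_r^f=r^{|f|}a^f$, and
put
\[
 \rho(y,a)=\BB(\phi_a(y))-\Gamma_a\BB(y).
\]
By \eqref{cocycle}, $\rho^{\BI}=0$.

\begin{lem}[\textbf{change of base point}]\label{butcher}
Fix $y$, $a$ and a forest $f$ with $1\le|f|\le N$. Then
$\rho^f(y,a_r)=O(r^{N+1-|f|})$ as $r\to0$.
\end{lem}

\begin{proof}
Replace $F$ by its Taylor polynomial of degree $N-1$ at $y$. This changes neither $\BB(y)$
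nor the derivatives of $F^f$ at $y$ up to order $N-|f|$. As $\phi_{a_r}(y)=y+O(r)$, it
changes $\rho^f(y,a_r)$ by $O(r^{N+1-|f|})$. So we may assume that $F$ is a polynomial.

Work in $\MH[r]$, give $r$ degree one, and write $\equiv$ for equality modulo terms of
total degree greater than $N$. Up to $\equiv$, the term $F_i(\cdot)$ in \eqref{B} may now be
read as substitution into a polynomial. We claim that both $\BB(\phi_{a_r}(y))$ and
$\Gamma_{a_r}\BB(y)$ solve
\[
 \BW\equiv\phi_{a_r}(y)\BI+\sum_i[F_i(\BW)]_i .
\]
For the first, substitute $\phi_{a_r}(y)$ for $y$ in \eqref{B}. For the second, apply
$\Gamma_{a_r}$ to \eqref{B} and use the first identity in \eqref{cocycle}. Here
$\Gamma_{a_r}$ preserves the total degree, and it commutes with polynomials because it is an
algebra morphism.

Since $[\,\cdot\,]_i$ raises the degree, the congruence determines $\BW$ degree by degree.
Thus $\rho(y,a_r)\equiv0$, and the coefficient of $f$ is divisible by $r^{N+1-|f|}$.
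\end{proof}

\section{Differential equations}

\subsection{The driver as a parameter}
Fix a clock. In this section $C$ denotes constants that depend only on $p$, $d$, $e$,
$\|F\|_{C_b^{N+1}}$ and an upper bound for $H$. Let $\MX$ be the set of branched
$p$-rough paths such that $|\BX^f_{s,t}|\le\omega(s,t)^{|f|/p}$ for all $s<t$ and
$1\le|f|\le N$. Give $\MM=\R^e\times\MX$ the metric
\[
 |y-\tilde y|+\max_{1\le|f|\le N}\,\sup_{s<t}
 \frac{|\BX^f_{s,t}-\tBX^f_{s,t}|}{\omega(s,t)^{|f|/p}} .
\]
For a function $g$ on $\MM$, put
\[
 \|g\|=\sup|g|+\Lip(g).
\]
This norm is submultiplicative, and bounds on it pass to pointwise limits.

From now on $\BX^f_{s,t}$, $\phi_{s,t}$, $\psi_{s,t}$ and
$\rho_{s,t}=\rho(y,\BX_{s,t})$ are viewed as functions of $(y,\BX)\in\MM$. For example,
$\|\BX^f_{s,t}\|\le2\omega(s,t)^{|f|/p}$. Let $I(y,\BX)=y$. Composition keeps the driver
fixed: for $\Phi:\MM\to\R^e$ we write $(g\circ\Phi)(y,\BX)=g(\Phi(y,\BX),\BX)$.

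\begin{lem}[\textbf{composition}]\label{comp}
Let $\Phi,\Psi:\MM\to\R^e$, and let $G\in C_b^2(\R^e,\R^e)$. Then
\begin{enumerate}
\item[(i)] $\|g\circ\Phi\|\le(1+\|\Phi-I\|)\,\|g\|$;
\item[(ii)] $\|G(\Phi)-G(\Psi)\|\le C\|G\|_{C_b^2}\,(1+\|\Psi-I\|)\,\|\Phi-\Psi\|$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $(y,\BX)\mapsto(\Phi(y,\BX),\BX)$ has Lipschitz constant at most $1+\|\Phi-I\|$,
which gives (i). For (ii), note that $G(z+w)-G(z)$ is bounded by $|w|\sup|DG|$. It has
Lipschitz constant at most $\sup|DG|$ in $w$, and at most $|w|\sup|D^2G|$ in $z$. Take
$z=\Psi$ and $w=\Phi-\Psi$.
\end{proof}

\begin{lem}[\textbf{one and two steps}]\label{almost}
Let $s\le u\le t$ and $\delta\phi_{s,u,t}=\phi_{u,t}\circ\phi_{s,u}-\phi_{s,t}$. Then
\[
 \|\psi_{s,t}\|\le C\omega(s,t)^{1/p},\qquad
 \|\rho^f_{s,t}\|\le C\omega(s,t)^{(N+1-|f|)/p},\qquad
 \|\delta\phi_{s,u,t}\|\le C\varpi(s,t).
\]
\end{lem}

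\begin{proof}
The first bound follows from \eqref{reg}.

For the second, let $s<t$ and $1\le|f|\le N$, and put $m=N+1-|f|$ and
$h=\omega(s,t)^{1/p}$. Write $\BX_{s,t}=a_h$. The coordinates of $a$ have norm at most $2$
as functions on $\MM$. By Lemma \ref{butcher} and Taylor's formula,
\[
 \rho^f_{s,t}=\int_0^h\frac{(h-r)^{m-1}}{(m-1)!}\;\partial_r^m\,F^f(\phi_{a_r}(y))\,dr .
\]
The term $(\Gamma_{a_r}\BB(y))^f$ does not appear, since it is a polynomial in $r$ of degree
less than $m$. By the chain rule, the derivative in the integrand is a polynomial in $r$,
the coordinates of $a$, the $F^{f'}(y)$ with $f'\ne\BI$, and the $D^kF^f(\phi_{a_r}(y))$
with $k\le m$. Each of these has norm at most $C$, by \eqref{reg}; note that
$F^f\in C_b^{m+1}$. Hence $\|\rho^f_{s,t}\|\le Ch^m$.

Finally, Chen's relation and \eqref{cocycle} give
\[
 \delta\phi_{s,u,t}=\bigl\langle\BX_{u,t},\BB(\phi_{s,u})-\Gamma_{s,u}\BB\bigr\rangle
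 =\sum_{1\le|f|\le N}\rho^f_{s,u}\,\BX^f_{u,t},
\]
and the third bound follows from the second and \eqref{product}.
\end{proof}

\subsection{The Euler scheme}
For $s\le t$ in a partition $\op$, let $\Phi^\op_{s,t}$ be the composition, in order of
time, of the maps $\phi_{u,v}$ with $[u,v]\in\op$ and $[u,v]\subset[s,t]$. In particular
$\Phi^\op_{s,s}=I$.

\begin{prop}[\textbf{global estimate}]\label{key}
For every partition $\op$ and all $s\le t$ in $\op$,
\begin{equation}\label{keyest}
 \|\Phi^\op_{s,t}-\phi_{s,t}\|\le C\varpi(s,t),\qquad
 \|\Phi^\op_{s,t}-I\|\le C\omega(s,t)^{1/p}.
\end{equation}
Consequently, for every $\BX\in\MX$ and every $z:\op\to\R^e$,
\begin{equation}\label{fan}
 \max_{t\in\op}|z_t-\Phi^\op_{0,t}(z_0)|\le C\sum_{[u,v]\in\op}|z_v-\phi_{u,v}(z_u)| .
\end{equation}
\end{prop}

\begin{proof}
We drop the superscript $\op$. The error $E_{s,t}=\Phi_{s,t}-\phi_{s,t}$ has finite norm,
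and it vanishes when $s,t$ are equal or consecutive. Since
$\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ for $s\le u\le t$ in $\op$,
\[
 E_{s,t}=E_{u,t}\circ\Phi_{s,u}+E_{s,u}
 +\bigl(\psi_{u,t}\circ\Phi_{s,u}-\psi_{u,t}\circ\phi_{s,u}\bigr)+\delta\phi_{s,u,t}.
\]
Put $\alpha=\|E_{s,u}\|$, $\beta=\|E_{u,t}\|$ and $\omega=\omega(s,t)$. By Lemma
\ref{comp}(i), the first term has norm at most $(1+C\omega^{1/p}+\alpha)\beta$. The bracket
equals $\sum_{f\ne\BI}(F^f(\Phi_{s,u})-F^f(\phi_{s,u}))\BX^f_{u,t}$, so by Lemma
\ref{comp}(ii) it has norm at most $C\omega^{1/p}\alpha$. Using Lemma \ref{almost} and
$\omega^{1/p}\le C\omega^\kappa$, we obtain
\[
 1+\|E_{s,t}\|\le(1+\alpha)(1+\beta)+C\omega^\kappa(\alpha+\beta)+C\varpi(s,t).
\]
Divide by $(1+\alpha)(1+\beta)$ and take logarithms. The inequalities
$\frac{x}{1+x}\le\log(1+x)\le x$ show that
\[
 \ell(s,t)=\log(1+\|E_{s,t}\|)
\]
satisfies \eqref{rec} with $A=B=C$. Lemma \ref{sew} gives $\ell\le C\varpi$. In particular
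$\ell$ is bounded, so $\|E_{s,t}\|\le\ell\exp(\ell)\le C\varpi(s,t)$. The second bound in
\eqref{keyest} follows by adding $\psi_{s,t}$.

The maps $\Phi_{v,t}$ are therefore uniformly Lipschitz, and \eqref{fan} follows from
\[
 z_t-\Phi_{0,t}(z_0)=\sum_{[u,v]\in\op,\ v\le t}
 \bigl(\Phi_{v,t}(z_v)-\Phi_{v,t}(\phi_{u,v}(z_u))\bigr).\qedhere
\]
\end{proof}

\subsection{Existence, uniqueness and stability}

\begin{thm}[\textbf{well-posedness}]\label{main}
Let $1\le p<\infty$, $F\in C_b^{[p]+1}$ and $y_0\in\R^e$, and let $\BX$ be a branched
$p$-rough path. Then \eqref{rde} has a unique solution $\BY$ on $[0,T]$, and
\begin{equation}\label{limit}
 Y_t=\text{\rm RRS-}\!\lim_{\op\ni t}\Phi^\op_{0,t}(y_0,\BX).
\end{equation}
Let $\tBY$ be the solution with data $(\tilde y_0,\tBX)$, and let $R,\tilde R$ be the
remainders of $\BY,\tBY$. If $\|\BX\|_p,\|\tBX\|_p\le L$, then $\|Y\|_p\le C_L$ and
\begin{equation}\label{lip}
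 |\BY_0-\tBY_0|+\|\BY-\tBY\|_p+\sum_{|f|<N}\|R^f-\tilde R^f\|_{p/(N-|f|)}
 \le C_L\bigl(|y_0-\tilde y_0|+\|\BX;\tBX\|_p\bigr).
\end{equation}
The constant $C_L$ depends only on $p$, $d$, $e$, $\|F\|_{C_b^{[p]+1}}$ and $L$. If $\BX$ is
c\`adl\`ag, then so is $\BY$, and \eqref{S2} also holds in the MRS sense.
\end{thm}

\begin{proof}
By \eqref{clock}, every rough path belongs to $\MX$ for some clock. The right side of
\eqref{limit} does not involve the clock, so we may choose it anew in each step.

\smallskip\noindent\emph{Existence.}
Let $t\in\op\subset\op'$, and apply \eqref{fan} on $\op$ to $z_v=\Phi^{\op'}_{0,v}(y)$. By
\eqref{keyest},
\[
 \sup|\Phi^{\op'}_{0,t}-\Phi^{\op}_{0,t}|\le C\sum_{[u,v]\in\op}\varpi(u,v).
\]
By Lemma \ref{net}, the limit \eqref{limit} exists. It defines a function
$Y_t:\MM\to\R^e$, with $Y_0=I$. For $\op\ni s,t$ we have
$\Phi^\op_{0,t}-\phi_{s,t}\circ\Phi^\op_{0,s}=(\Phi^\op_{s,t}-\phi_{s,t})\circ\Phi^\op_{0,s}$.
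So \eqref{keyest} and Lemma \ref{comp}(i) give, in the limit,
\begin{equation}\label{davie}
 \|Y_t-I\|\le C,\qquad\|Y_t-\phi_{s,t}\circ Y_s\|\le C\varpi(s,t).
\end{equation}
Summing the second bound over a partition of $[0,t]$ and using Lemma \ref{net} proves
\eqref{S3}.

It remains to check that $\BY=\BB_<(Y)$ is controlled. Put
$S_{s,t}=\BB(Y_t)-\Gamma_{s,t}\BB(Y_s)$. Then
\[
 S^f_{s,t}=F^f(Y_t)-F^f(\phi_{s,t}\circ Y_s)+\rho^f_{s,t}\circ Y_s ,
\]
so \eqref{davie} and Lemmas \ref{comp} and \ref{almost} give
$\|S^f_{s,t}\|\le C\omega(s,t)^{(N+1-|f|)/p}$ for $|f|\le N$. For $|f|<N$ we have
$R^f_{s,t}=S^f_{s,t}+(\Gamma_{s,t}\BB_N(Y_s))^f$. The last term is a linear combination of
products $F^g(Y_s)\BX^{f'}_{s,t}$ with $|g|=N$ and $|f'|=N-|f|$. Therefore
\begin{equation}\label{final}
 \|R^f_{s,t}\|\le C\omega(s,t)^{(N-|f|)/p},\qquad
 \|\BY^f_t-\BY^f_s\|\le C\omega(s,t)^{1/p}\qquad(|f|<N).
\end{equation}
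For the second bound, write $Y_t-Y_s=(Y_t-\phi_{s,t}\circ Y_s)+\psi_{s,t}\circ Y_s$, and
apply Lemma \ref{comp}(ii) to $F^f$ when $f\ne\BI$. Thus $\BY$ is a solution. The
integrands $F_i(\BY)$ are controlled too: by \eqref{B} and \eqref{cocycle}, the coefficient
of $f$ in their remainder is $S^{[f]_i}$.

\smallskip\noindent\emph{Uniqueness.}
In this step let $\BY$ be any solution for the given data, with remainder $R$. By
\eqref{clock}, choose a clock with $\BX\in\MX$ and $|R^{\BI}_{s,t}|\le\omega(s,t)^{N/p}$.
Since $\BY=\BB_<(Y)$,
\[
 |Y_u-\phi_{s,u}(Y_s)|=\bigl|R^{\BI}_{s,u}-\langle\BX_{s,u},\BB_N(Y_s)\rangle\bigr|
 \le C\omega(s,u)^{N/p}.
\]
Put $\Xi_{s,t}=\psi_{s,t}(Y_s)$. By Lemma \ref{almost} and \eqref{product},
\[
 |\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|
 =\bigl|\delta\phi_{s,u,t}(Y_s)+\psi_{u,t}(Y_u)-\psi_{u,t}(\phi_{s,u}(Y_s))\bigr|
 \le C\varpi(s,t).
\]
So Lemma \ref{sew}, with $A=0$, applies to
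\[
 \ell(s,t)=\Bigl|\sum_{[u,v]\in\op,\ s\le u<t}\Xi_{u,v}-\Xi_{s,t}\Bigr| .
\]
Refining $\op$ and using \eqref{S3}, we get $|Y_t-\phi_{s,t}(Y_s)|\le C\varpi(s,t)$. Now
\eqref{fan} with $z=Y$, and Lemma \ref{net}, show that $Y$ is given by \eqref{limit}. This
determines $\BY=\BB_<(Y)$.

\smallskip\noindent\emph{Stability.}
Let $\vep=\|\BX;\tBX\|_p$. Take the clock \eqref{clock} built from the functions
\[
 \BX^f,\qquad\tBX^f,\qquad(\BX^f-\tBX^f)/\vep\qquad(1\le|f|\le N),
\]
with exponents $p/|f|$, omitting the last family if $\vep=0$. Its length is at most
$c(1+L^p)$, where $c$ depends only on $p$ and $d$. The points $(y_0,\BX)$ and
$(\tilde y_0,\tBX)$ lie in $\MM$, at distance at most $|y_0-\tilde y_0|+\vep$. So the
Lipschitz parts of the bounds \eqref{final}, together with $\BY_0=\BB_<(y_0)$, give
\eqref{lip}. The supremum part of the second bound gives $\|Y\|_p\le C_L$.

\smallskip\noindent\emph{C\`adl\`ag drivers.}
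If $\BX$ is c\`adl\`ag, the inequality $|\BX^f_{s,t}|\le(\xi_t-\xi_s)^{|f|/p}$ survives the
passage to right limits in $s$ and $t$. So we may replace $\xi_t$ by $\xi_{t+}$ for $t<T$,
and work with a right-continuous clock. Then $\BY$ is c\`adl\`ag by \eqref{final}, and the
MRS convergence follows from \eqref{davie} and Lemma \ref{net}.
\end{proof}

\begin{rem}[\textbf{size of the constant}]
For the term $\|Y-\tilde Y\|_p$ in \eqref{lip}, one may take $C_L=\exp(C_0(1+L^p))$. Here
$C_0$ denotes constants independent of $L$ and $H$. This recovers the explicit level-two
bound of \cite[Theorem 3.9]{FZ18}.

Indeed, on intervals with $\omega\le1$ the constant in \eqref{keyest} is $C_0$, and any
single step satisfies $\|\psi_{u,v}\|\le C_0\exp\omega(u,v)$. By Lemma \ref{comp}(i),
$1+\|\Phi-I\|$ is submultiplicative under composition. Group the points $t\in\op$ by the
integer part of $\xi_t-\xi_0$. There are at most $H+1$ groups, joined by single steps, so
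\[
 \|\Phi^\op_{s,t}-I\|\le\exp(C_0(1+H))\,\omega(s,t)^{1/p}.
\]
Composing with $\Phi^\op_{0,s}$ and passing to the limit gives a bound of the same form for
$\|Y_t-Y_s\|$. Finally, $H\le c(1+L^p)$.
\end{rem}

\section{Skorokhod type metrics and random equations}

From now on the drivers are c\`adl\`ag and $y_0$ is fixed. The \emph{uniform metric} on
rough paths is
\[
 \|\BX;\tBX\|_\infty=\sum_{1\le|f|\le N}\|\BX^f-\tBX^f\|_\infty .
\]
On paths started at $y_0$ we use the metrics $\|Y-\tilde Y\|_q$, $q\le\infty$. Each of these
metrics $D$ has a \emph{Skorokhod variant}
\[
 \inf_\lambda\Bigl\{\sup_t|\lambda(t)-t|\vee D(x\circ\lambda,\tilde x)\Bigr\},
\]
where $\lambda$ runs over the increasing bijections of $[0,T]$. Let $\MK_L$ be the set of
c\`adl\`ag rough paths with $\|\BX\|_p\le L$. Variation norms are invariant under time
changes and lower semicontinuous under uniform convergence. Hence $\MK_L$ is closed for the
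uniform metric and for its Skorokhod variant.

\begin{coro}[\textbf{continuity under a variation bound}]\label{cont}
Let $p'>p$. On $\MK_L$, the map $\BX\mapsto Y$ is uniformly continuous from the uniform
metric to the $p'$-variation metric. The same holds between their Skorokhod variants.
\end{coro}

\begin{proof}
Since $\|\cdot\|_q$ decreases with $q$, we may assume $[p']=N$. Elements of $\MK_L$ are then
$p'$-rough paths with $\|\BX\|_{p'}\le L$. By \eqref{limit}, the solution is the same for
$p$ and for $p'$. Theorem \ref{main} with $p'$, and the elementary inequality
$\|A\|_{p'/k}\le\|A\|_\infty^{1-p/p'}\|A\|_{p/k}^{p/p'}$, give
\[
 \|Y-\tilde Y\|_{p'}\le C'\,\|\BX;\tBX\|_\infty^{1-p/p'}\qquad(\BX,\tBX\in\MK_L),
\]
with $C'$ independent of $\BX$ and $\tBX$. A time change $\lambda$ preserves $\MK_L$ and
permutes the partitions. So by \eqref{limit}, $Y\circ\lambda$ is the solution driven by
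$\BX\circ\lambda$. Apply the last bound to $\BX\circ\lambda$ and $\tBX$, and take the
infimum over $\lambda$.
\end{proof}

\begin{thm}[\textbf{limit theorem for random equations}]\label{random}
Let $1\le p<\infty$ and $F\in C_b^{[p]+1}$. Let $\BX^n$ and $\BX$ be random c\`adl\`ag
branched $p$-rough paths such that $(\|\BX^n\|_p)_n$ is tight. Suppose that $\BX^n\to\BX$
weakly (resp.\ in probability) for the uniform metric. Then the corresponding solutions
satisfy:
\begin{enumerate}
\item[(i)] $(\|Y^n\|_p)_n$ is tight;
\item[(ii)] $Y^n\to Y$ weakly (resp.\ in probability) for the $p'$-variation metric, for
every $p'>p$, and hence for the uniform metric.
\end{enumerate}
The same holds with every metric replaced by its Skorokhod variant.
\end{thm}

\begin{proof}
Write $Y=J(\BX)$. By Corollary \ref{cont}, $J$ is continuous on each of the closed sets
$\MK_L$, and so it is Borel. Given $\eta>0$, choose $L$ such that $\BX$ and each $\BX^n$ lie
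outside $\MK_L$ with probability at most $\eta$.

Part (i) follows, since $\|J(\cdot)\|_p\le C_L$ on $\MK_L$. Convergence in probability
follows from the uniform continuity of $J$ on $\MK_L$.

For weak convergence, let $g$ be a continuous function on paths with $|g|\le1$. By Tietze's
theorem, the restriction of $g\circ J$ to $\MK_L$ has a continuous extension $\bar g$ to all
c\`adl\`ag $p$-rough paths, with $|\bar g|\le1$. Then
\[
 |\E g(Y^n)-\E g(Y)|\le|\E\bar g(\BX^n)-\E\bar g(\BX)|+4\eta .
\]
Let $n\to\infty$ and then $\eta\to0$. (For the non-separable metrics, the same inequalities
hold with outer expectations and probabilities, if one prefers not to assume Borel
measurability of the drivers.)
\end{proof}

\end{document}
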